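\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{All meromorphic traveling waves of the Swift--Hohenberg equation with dispersion and polynomial nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Swift--Hohenberg equation with dispersion is studied for an arbitrary polynomial nonlinearity of degree $d\ge3$. All nonconstant meromorphic traveling waves are found, for all values of the parameters. They form three families for $d=3$ and five families for $d=5$, and there are none for other $d$. For $d=3,5$ the same list contains every traveling wave that satisfies an autonomous algebraic differential equation of first or second order. Two of the quintic families give real bounded fronts, pulses and periodic waves.
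\end{abstract}

\section{Introduction}

The Swift--Hohenberg equation \cite{SH} is a standard model of pattern formation. With third order dispersion and a general nonlinearity it reads
\begin{equation}
u_t+b\,u_{xx}-\sigma u_{xxx}+u_{xxxx}=f(u). \label{pde}
\end{equation}
The usual value of $b$ is $2$. We allow any complex $b,\sigma$ and any polynomial $f$ of degree $d\ge3$. A traveling wave $u=w(z)$, $z=x-ct$, satisfies
\begin{equation}
Lw:=w''''-\sigma w'''+b\,w''-c\,w'=f(w). \label{ode}
\end{equation}

Kudryashov and Sinelshchikov \cite{KS} constructed elliptic and simply periodic solutions of \eqref{ode} for cubic $f$ by the method of \cite{DK}. They start from expressions with at most one pole per period for each leading Laurent coefficient. By an argument of Eremenko \cite{Er}, such expressions are exhaustive when the equation has finitely many formal Laurent solutions. However, the Laurent series of \eqref{ode} contain a free coefficient, which could change from pole to pole. So \cite{KS} does not exclude solutions with more poles, or without periods.

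For $\sigma=c=0$ an energy integral fixes the free coefficient. In this case all meromorphic solutions were found by Conte, Ng and Wong \cite{CNW} for cubic $f$, and by Wu \cite{Wu} for odd quintic $f$. The terms $w'''$ and $w'$ are left out in \cite{CNW} precisely because they destroy the integral. Particular solutions of a generalized dispersive equation were given in \cite{KR}. Equations with infinitely many Laurent solutions are also studied in \cite{De}, whose results we do not use.

Our purpose is to solve the classification problem for \eqref{ode} with no restriction on $\sigma,b,c$ or the coefficients of $f$. For $d=3$ we prove that the families of \cite{KS}, with two additions, are complete. For $d=5$ we obtain the complete list. It includes two families of dispersive waves, (Q3) and (Q4) below, which appear to be new.

The main step is to show that a solution has at most one pole per period for each leading coefficient. For this we replace the missing energy by differential polynomials which are constant on the given solution, and which we find by counting dimensions. We also use Clunie's lemma as in \cite{Er,CNW}, sums of residues as in Hone \cite{Ho}, and an index argument of Camacho--Sad type \cite{CS}.

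Section 2 reduces the problem to elliptic functions and their degenerations. Sections 3 and 4 classify the solutions for $d=3$ and $d=5$. Section 5 presents real bounded waves.

\section{Laurent series and the general form of solutions}

A pole of $w$ of order $p$ requires $p+4=pd$. Hence $(d,p)=(3,2)$ or $(5,1)$. In these cases an affine change of $w$ gives
\begin{equation}
f=120w^3+\lambda w+\mu\qquad\text{or}\qquad f=24w^5+f_3w^3+f_2w^2+f_1w+f_0 . \label{norm}
\end{equation}
The expansion at a pole, placed at $z=0$, is
\begin{equation}
w=\ve W,\qquad W=z^{-p}(1+a_1z+a_2z^2+\dots),\qquad \ve^{d-1}=1 . \label{laur}
\end{equation}
We call $\ve$ the \emph{type} of the pole. The substitutions
\begin{equation}
z\to z-z_0,\qquad (w,f)\to\bigl(\ve w,\ \ve f(\,\cdot\,/\ve)\bigr),\quad \ve^{d-1}=1, \label{sym}
\end{equation}
preserve the form \eqref{norm}, and we classify solutions up to them.

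The coefficient $a_j$ enters the recursion with the factor
\begin{equation}
\begin{aligned}
&(j+1)(j-8)(j^2-7j+30)&&(d=3),\\
&(j+1)(j-6)(j^2-5j+16)&&(d=5),
\end{aligned}\label{fuchs}
\end{equation}
whose roots are the Fuchs indices. Put $J=2p+4$. If a series of type $\ve$ exists, then $a=a_J$ is arbitrary, and by induction $a_j$ is a polynomial in $a$ of degree at most $j/J$. Every index $j\ne-1$ satisfies
\begin{equation}
(2p+2)\,\mathrm{Re}\,(1/j)<1, \label{ineq}
\end{equation}
since the left side is $3/4$ or $7/10$ for $d=3$, and $2/3$ or $5/8$ for $d=5$.

Let $\mathcal R=\C[w_0,w_1,w_2,w_3]$, where $w_j$ stands for $w^{(j)}$ and has weight $p+j$. We write $F[w]$ for the value of $F\in\mathcal R$ on $w$. The \emph{top part} of $F$ is its component of highest weight. Equation \eqref{ode} defines a derivation of $\mathcal R$. Its top part $D_0$ raises weights by one and corresponds to the homogeneous equation $w''''=\gamma w^d$, where $\gamma=120$ or $24$. We shall often use
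\[
Q=p\,ww''-(p+1)w'^2,\qquad E=w'w'''-\tfrac12w''^2-\tfrac{\gamma}{d+1}w^{d+1},
\]
which have weights $2p+2$ and $J$. Both vanish on $\ve z^{-p}$.

\begin{theorem}\label{T1}
If $d\ne3,5$, every meromorphic solution of \eqref{ode} on $\C$ is constant. If $d=3$ or $5$, the following are equivalent for a nonconstant local analytic solution $w$:
\begin{itemize}
\item[(a)] $w$ extends meromorphically to $\C$;
\item[(b)] $P(w,w',w'')=0$ for some nonzero polynomial $P$;
\item[(c)] $w$ is elliptic, or a rational function of $e^{2kz}$ which is finite at $0$ and $\infty$, or a rational function of $z$ which is finite at $\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

\emph{Step 1: the first assertion, and (a) implies (b).} We use the notation of Nevanlinna theory \cite{La}. Clunie's lemma states that if $w$ is transcendental and $w^nP_1=P_2$, where $P_1,P_2$ are differential polynomials and $\deg P_2\le n$, then $m(r,P_1)=S(r,w)$. For \eqref{ode} it gives $m(r,w)=S(r,w)$. Nonconstant polynomials are not solutions. So every nonconstant meromorphic solution has a pole, and $d=3$ or $5$.

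Rational functions satisfy (b), so let $w$ be transcendental. The polynomials $P(w,w',w'')$ of degree at most $n$ form a space of dimension $\binom{n+3}3$. Require that on each family of series \eqref{laur} the coefficients of all $z^j$ with $j\le0$ in $P[w]$ vanish identically in $a$. These are $O(n^2)$ linear conditions, so for large $n$ some $P\ne0$ satisfies them. Then $P[w]$ is entire and vanishes at all poles of $w$. The lemma on the logarithmic derivative gives $T(r,P[w])=S(r,w)$. If $P[w]\not\equiv0$, then $N(r,w)\le pN(r,1/P[w])=S(r,w)$. Hence $T(r,w)=S(r,w)$, which is absurd.

Now assume (b). The field $\mathcal F=\C(w,w',w'',w''')$ then has transcendence degree one or two.

\emph{Step 2: the degree is not two.} Suppose that it is. The top parts of the polynomials vanishing on $w$ generate a homogeneous $D_0$-stable ideal of dimension two. Its minimal primes are also homogeneous and $D_0$-stable. So $\mathcal R$ has a graded quotient domain $\mathcal B$ of dimension two on which $D_0$ acts.

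In $\mathcal B$ we have $w_0w_1\ne0$, since otherwise all $w_j$ vanish. Put $y=w_1/w_0$. We also have $Q\neq0$. Otherwise $D_0y=y^2/p$, each $w_j$ is a multiple of $w_0y^j$, and $y^4$ is a multiple of $w_0^{d-1}$, so that $\dim\mathcal B\le1$.

The fractions of weight zero form the function field of a compact Riemann surface $S$. It contains $\chi=w_1^p/w_0^{p+1}$, and $D_0\chi=w_1^{p-1}Q/w_0^{p+2}\ne0$. We compute the residues of the meromorphic differential
\[
\Omega=\frac{D_0Q}{Q}\,\frac{d\chi}{D_0\chi}
\]
on $S$. At a given point choose $q$ minimizing $\ord(w_q/y^{p+q})/(p+q)$, and put $Y=w_q^{1/(p+q)}$. Let $\tau$ be a $(p+q)$-th root of a local coordinate. Passing to $\tau$ multiplies the residue by $p+q$. We have $w_j=Y^{p+j}x_j(\tau)$, where the vector $x(\tau)$ is holomorphic and nonconstant, and $x_q$ is a nonzero constant. Write $D_0\tau=Y\xi(\tau)$ and $D_0Y=Y^2\eta(\tau)$. With $\Delta=\mathrm{diag}(p,\dots,p+3)$ and $\mathcal X(x)=(x_1,x_2,x_3,\gamma x_0^d)$ we get
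\begin{equation}
\xi\,\frac{dx}{d\tau}+\eta\,\Delta x=\mathcal X(x),\qquad
\Omega=d\log Q(x)+(2p+2)\frac{\eta}{\xi}\,d\tau . \label{loc}
\end{equation}
The component with index $q$ shows that $\eta$ is holomorphic. If $\xi$ has no zero at $\tau=0$, the residue is therefore $\ord Q(x)\ge0$.

Let $\xi(0)=0$. Then $\mathcal X(x^*)=\eta(0)\Delta x^*$ for $x^*=x(0)\ne0$, so $\eta(0)\ne0$. Multiplying $Y$ by a constant, we make $\eta(0)=-1$. Then $x^*$ is the jet of some $\ve z^{-p}$ at $z=1$, and $Q(x^*)=0$. The eigenvalues of $\mathcal K=\mathcal X'(x^*)+\Delta$ are the Fuchs indices, and $\Delta x^*$ is the eigenvector for $-1$. Write $x=x^*+v\tau^m+\dots$ with $v\ne0$. Since $v_q=0$, the vector $v$ is not parallel to $\Delta x^*$. The terms of order $\tau^m$ in \eqref{loc} give
\[
\mathcal Kv\equiv m\,\xi'(0)\,v \pmod{\Delta x^*}.
\]
Thus $j=m\xi'(0)$ is an index other than $-1$. The residue equals $\ord Q(x)-(2p+2)m/j$. Since $\ord Q(x)\ge m$, its real part is positive by \eqref{ineq}.

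The residues sum to zero. Hence the second case never occurs, and $Q(x(0))\ne0$ at every point of $S$. The functions $w_j^{2p+2}/Q^{p+j}$ are then holomorphic on $S$, and so constant. This contradicts $\dim\mathcal B=2$.

\emph{Step 3: degree one implies (c).} Let $\Gamma$ be the compact Riemann surface of $\mathcal F$. Then $d/dz$ is a meromorphic vector field on $\Gamma$. In a local coordinate $t$ it is a unit times $t^{1-\nu}d/dt$. By Seidenberg's theorem \cite{Se}, a derivation of a finitely generated domain over $\C$ preserves its integral closure. So the vector field is holomorphic wherever $w,\dots,w'''$ are all finite.

Consider any other point. If $\nu\le0$, differentiation neither creates nor increases poles. Then $w$ has a pole and $f(w)$ has a higher pole than $Lw$, which is impossible. So $\nu\ge1$, and differentiation raises the order of a pole by $\nu$. Then $Lw$ has a pole, hence so does $w$, and its order is $p\nu$. Choose $t$ with $d/dz=d/d(t^\nu)$. Then $w$ is a series \eqref{laur} in $z=t^\nu$ with indices $j\in\frac1\nu\mathbb Z$. The least nonintegral $j$ with $a_j\neq0$ would be a root of \eqref{fuchs}, and there is no such root. Therefore $\mathcal F\subset\C((t^\nu))$, which forces $\nu=1$.

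The vector field is thus holomorphic on $\Gamma$ and nonzero at the poles of $w$. So $\Gamma$ is a torus with a constant field, or a sphere with the field $2kt\,d/dt$ or $d/dt$. Integrating the field gives (c).
\end{proof}

Order two in (b) cannot be raised to three. Indeed,
\begin{equation}
\frac{d}{dz}\Bigl(w'w'''-\tfrac12w''^2+\tfrac b2w'^2-\int^w\! f\Bigr)=\sigma w'w'''+c\,w'^2, \label{energy}
\end{equation}
so for $\sigma=c=0$ every solution satisfies a third order equation. In general, \eqref{energy} gives a necessary condition for a series \eqref{laur} to exist:
\begin{equation}
\res\,(c\,W'^2-\sigma W''^2)=0 . \label{compat}
\end{equation}

From now on $w$ is a nonconstant meromorphic solution and $\Lambda$ is its group of periods. The surface $\Gamma$ is $\C/\Lambda$ with at most two points added, which we call the \emph{ends}. At the ends $w$ is finite and its derivatives vanish. Hence $F[w]$ is constant whenever it has no poles in $\C$. The residue theorem on $\Gamma$ gives
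\begin{equation}
\sum_{\C/\Lambda}\res F[w]=0 \label{res}
\end{equation}
if each monomial of $F$ contains a derivative. If $\sum\res w=0$, then \eqref{res} holds for all $F$. For in that case $w$ is elliptic, or has equal values at the two ends, or is rational and equal to $\mathrm{const}+O(z^{-2})$ at infinity.

Let $N_\ve$ be the number of poles of type $\ve$ in $\C/\Lambda$. Two poles with the same $\ve$ and $a$ differ by a period. So $N_\ve$ is also the number of values of $a$ at poles of type $\ve$. We shall prove that $N_\ve\le1$.

The homogeneous equation has the formal solution
\[
W^0=z^{-p}(1+az^J+\varrho\,a^2z^{2J}+\dots),\qquad \varrho=\tfrac{15}{986}\ \ (d=3),\quad \varrho=\tfrac2{65}\ \ (d=5).
\]
For $F$ of weight $m\ge1$ with top part $F_m$, define numbers $\kappa_l^\ve$ by
\[
F_m[\ve W^0]=\sum_{l\ge0}\kappa_l^\ve\,a^lz^{lJ-m}.
\]

\begin{lemma}\label{L1}
The coefficient of $z^{lJ-m}$ in $F[\ve W]$ is $\kappa_l^\ve a^l$ plus lower powers of $a$. In particular, if $F[w]$ is constant, then $\kappa_l^\ve=0$ for all $l<N_\ve$. If $m\le J$, the principal part of $F[w]$ at a pole depends only on the type.
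\end{lemma}

\begin{proof}
Since $\deg_aa_j\le j/J$, the terms of lower weight in \eqref{ode} and in $F$ do not contribute to the coefficient of $a^l$ at relative order $z^{lJ}$. This proves the first claim. If $F[w]$ is constant and $1\le l<N_\ve$, the coefficient takes the same value for more than $l$ values of $a$, so $\kappa_l^\ve=0$. For $l=0$ it vanishes because $F[w]$ has no pole. Finally, the principal part involves only $a_1,\dots,a_{m-1}$.
\end{proof}

Substitution gives
\begin{equation}
\begin{aligned}
Q[W^0]&=144az^2-\tfrac{1152}{29}a^2z^{10}+\dots,& E[W^0]&=-684a&&(d=3),\\
Q[W^0]&=42az^2-\tfrac{126}{5}a^2z^{8}+\dots,& E[W^0]&=-154a&&(d=5).
\end{aligned}\label{QE}
\end{equation}
For $\sigma=c=0$ the energy in \eqref{energy} is constant and has top part $E$. So the energy and the type determine $a$, and $N_\ve\le1$, as in \cite{CNW}. For the other cases we use the space $\mathcal V$ spanned by the nine monomials
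\[
w^2,\quad ww',\quad ww'',\quad w'^2,\quad ww''',\quad w'w'',\quad w'w''',\quad w''^2,\quad w^{d+1}.
\]

\begin{lemma}\label{L2}
A nonzero homogeneous element of $\mathcal V$ with $\kappa_0^\ve=0$ has $\kappa^\ve_1\ne0$ or $\kappa^\ve_2\ne0$.
\end{lemma}

\begin{proof}
Such an element is a multiple of $Q$ or $D_0Q$, or a combination of $D_0^2Q$ and $E$. By \eqref{QE}, $\kappa_2^\ve\ne0$ unless it is a multiple of $E$, and then $\kappa_1^\ve\ne0$.
\end{proof}

The solutions will be written in terms of two functions:
\begin{equation}
\begin{aligned}
&\varphi=k\coth kz,\qquad \varphi'=K-\varphi^2,\qquad K=k^2\qquad(\varphi=1/z\text{ if }k=0),\\
&\psi'^2=\psi^4+2e\psi^2+g,\qquad \psi=\frac1z-\frac e3z+\frac{7e^2-9g}{90}z^3+\dots
\end{aligned}\label{phipsi}
\end{equation}
The odd function $\psi$ is a scaled Jacobi function or a degeneration of one. If $\omega\notin\Lambda$ and $2\omega\in\Lambda$, then $\Gamma$ carries a unique function with $\psi(z+\omega)=-\psi(z)$ whose only poles are simple poles at $0$ and $\omega$ with residues $1$ and $-1$. It is odd by uniqueness. Comparing principal parts shows that it satisfies \eqref{phipsi} for some $e,g$.

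\section{Traveling waves for a cubic nonlinearity}

Let $f=120w^3+\lambda w+\mu$. The recursion gives $a_1=s$, where $\sigma=14s$. The equation for $W$ contains $\ve$ only through the term $\ve\mu$. So $a_1,\dots,a_5$ do not depend on the type, while $a_6$ and $a_7$ contain the terms $-\ve\mu/336$ and $11s\ve\mu/840$. Condition \eqref{compat} reads
\[
12\sigma(5a_7+sa_6)+c\,(3a_5+sa_4)=0,
\]
and its part containing $\ve$ is $\frac34\sigma s\ve\mu$. Hence both types can occur only if $\sigma\mu=0$.

\begin{theorem}\label{T2}
For $d=3$ the nonconstant meromorphic solutions of \eqref{ode} are, up to \eqref{sym}, exactly the following.
\begin{itemize}
\item[(C1)] $w=\wp(z;g_2,g_3)+h$, with $\wp$ possibly degenerate, where $\sigma=c=0$,
\[
b=60h,\qquad \lambda=-18g_2-360h^2,\qquad \mu=240h^3-12hg_2-12g_3 .
\]
\item[(C2)] $w=y+(r-2K)/3$ with $y=\varphi^2+s\varphi$, where $\sigma=14s\ne0$,
\begin{gather*}
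b=20r+46s^2,\qquad c=s(100r+14s^2+60K),\\
f(w)=120(y+r)\bigl((y-K)^2-s^2K\bigr),\\
(4K-s^2)(4K-14s^2+20r)=0 .
\end{gather*}
\item[(C3)] $w=s\psi-\psi'$, where $\sigma=14s$, $\mu=0$,
\begin{gather*}
b=20e+46s^2,\qquad c=40se+14s^3,\\
\lambda=44e^2+160s^2e+14s^4-108g,\\
s\bigl[36g-(2e-s^2)(34e+7s^2)\bigr]=0 .
\end{gather*}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The bound $N_\ve\le1$.} If $\sigma=0$, then $w$ has no residues, so \eqref{res} applies to $w^2$. The residue of $w^2$ is $2a_3=c/90$ at every pole. Thus $c=0$, and the energy gives the bound.

Let $\sigma\ne0$, and suppose that only one type occurs, say $\ve=1$. The principal parts of the six functions $w,w',w^2,w'',ww',w'''$ lie in a space of dimension five. So some nontrivial combination is constant. Its top part is a multiple of $w''-6w^2$ or of its derivative. On $W^0$ we have $w''-6w^2=18az^4+\dots$, and Lemma \ref{L1} gives $N_1=1$.

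Suppose that both types occur. Then $\mu=0$, and $W$ depends on $a$ but not on $\ve$. The nine monomials of $\mathcal V$ are even, and their principal parts lie in a space of dimension eight. So $F[w]$ is constant for some nonzero $F\in\mathcal V$. By Lemmas \ref{L1} and \ref{L2}, $a$ takes at most two values over the poles of both types together. If the types share no value, then $N_{\pm1}=1$. Otherwise $w(z+\omega)=-w(z)$ for some $\omega$, and $N_1=N_{-1}\le2$. Assume that $z_1$ and $z_1+\delta$ are inequivalent poles of type $1$. The nonzero function $w(z+\delta)-w(z)$ has zeros of order six at $z_1$ and $z_1+\omega$, and at most four double poles on $\Gamma$. This is impossible.

\emph{One pole.} Take its type to be $1$. If $\sigma=0$, then $c=0$ and $w=\wp+h$. The identities $\wp''=6\wp^2-g_2/2$ and $\wp''''=120\wp^3-18g_2\wp-12g_3$ show that \eqref{ode} is equivalent to (C1).

If $\sigma\ne0$, the residue is nonzero. So $w$ is not elliptic, and $w=y+\mathrm{const}$. Differentiation gives
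\begin{align*}
Ly=(\varphi^2-K)\bigl[&120\varphi^4+360s\varphi^3+(84s^2+6b-120K)\varphi^2\\
&+(2sb+2c-240sK)\varphi+16K^2-28s^2K-2bK+cs\bigr].
\end{align*}
This must be a cubic polynomial in $y$. The minimal polynomial of $y$ modulo $\varphi^2-K$ is
\[
(y-K)^2-s^2K=(\varphi^2-K)\bigl((\varphi+s)^2-K\bigr).
\]
So the bracket must equal $120((\varphi+s)^2-K)(y+r)$ for some $r$. The coefficients of $\varphi^2$, $\varphi$ and $1$ give $b$, $c$ and the last relation of (C2). The additive constant in $w$ is fixed by the absence of $w^2$ in $f$.

\emph{Two poles.} Let them be $0$, of type $1$, and $\omega$, of type $-1$. We claim that $w(z+\omega)+w(z)=0$. If $\sigma\ne0$, then $\mu=0$. The sum has a zero of order at least six and at most two double poles, so it vanishes. If $\sigma=0$, then $w(-z)$ is a solution with the same energy and the same type at $0$. So $w$ is even and $2\omega\in\Lambda$. The sum then has no poles and vanishes at $0$.

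It follows that $\mu=0$. Moreover $w=s\psi-\psi'$, since the difference has no poles and is antiperiodic. Substitute this into \eqref{ode}, using
\[
\psi''=2\psi^3+2e\psi,\qquad \psi''''=24\psi^5+40e\psi^3+(4e^2+12g)\psi .
\]
The terms with and without $\psi'$ must vanish separately, because $z\to\omega-z$ preserves $\psi$ and reverses $\psi'$. The coefficients of $\psi^2\psi'$, $\psi'$, $\psi^3$ and $\psi$ give
\begin{align*}
&b=20e+46s^2,&&\lambda=4e^2-108g+2e(b+14s^2)+sc,\\
&c+sb=60s(e+s^2),&&s\,(\lambda-180e^2+180g-120s^2e)=0 .
\end{align*}
The other coefficients vanish identically. These relations are equivalent to (C3). In all three cases the same calculations prove sufficiency.
\end{proof}

In \cite{KS} one has $b=2$ and the nonlinearity $\alpha u+\beta u^2+30u^3$. This corresponds to $u=2w-\beta/90$, $\lambda=\alpha-\beta^2/90$ and $\mu=\beta(\beta^2-135\alpha)/24300$. For $\sigma\neq0$ the wave (C3) exists exactly when
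\[
\beta(\beta^2-135\alpha)=0,\qquad \alpha-\frac{\beta^2}{90}=-\frac{941\sigma^4-13384\sigma^2+43904}{27440},
\]
and its speed is $\sigma(392-39\sigma^2)/1372$. The branch $\alpha=\beta^2/135$ is Theorem 1 of \cite{KS}. The branch $\beta=0$ is missing there. So is the rational member of (C2), with $K=0$ and $\sigma^2=98/15$. Theorem \ref{T2} shows that there are no further families.

\section{Traveling waves for a quintic nonlinearity}

Let $f$ be the quintic in \eqref{norm}, and put $\hat f_j=\ve^{j-1}f_j$. The recursion gives $a_1=s$, where now $\sigma=20s$. Its next four equations are
\begin{align*}
2b&=24(5a_2+10s^2)+\hat f_3,\\
c&=24(5a_3+20sa_2+10s^3)+3s\hat f_3+\hat f_2,\\
0&=24(5a_4+20sa_3+10a_2^2+30s^2a_2+5s^4)+3\hat f_3(a_2+s^2)+2s\hat f_2+\hat f_1,\\
0&=24(4a_5+25sa_4+20a_2a_3+30s^2a_3+30sa_2^2+20s^3a_2+s^5)-2ba_3+ca_2\\
&\quad+\hat f_3(3a_3+6sa_2+s^3)+\hat f_2(2a_2+s^2)+s\hat f_1+\hat f_0 .
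\end{align*}
Define $A,B,C,G,H,M$ by
\begin{equation}
\begin{aligned}
&b=60A+120s^2,\qquad c=120(C+4sA+2s^3),\\
&f_3=-120B,\qquad f_2=-120G,\qquad f_0=120(BG+M),\\
&f_1=-120(H+4sC+2A^2-B^2+6s^2A+s^4).
\end{aligned}\label{par}
\end{equation}
Then
\begin{equation}
\begin{aligned}
&a_1=s,\qquad a_2=A+\ve^2B,\qquad a_3=C+\ve G-\ve^2sB,\\
&a_4=H-2\ve sG+\ve^2B(s^2-A),
\end{aligned}\label{a14}
\end{equation}
\begin{equation}
\begin{aligned}
a_5={}&s^5-5(sH+AC+2sA^2)\\
&-\tfrac54\bigl[\ve G(A-7s^2)+2\ve^2B(C+sA+3s^3)+\ve^3M\bigr].
\end{aligned}\label{a5}
\end{equation}
Condition \eqref{compat} becomes
\begin{equation}
240s\,a_5+c\,a_3=0 . \label{c5}
\end{equation}
We shall also need the residues
\begin{equation}
\begin{aligned}
&\res w^2=2\ve^2s,&&\res w'^2=-4\ve^2a_3,\\
&\res ww'^2=-\ve^3(5a_4+a_2^2+4sa_3),&&\res w'^3=12\ve^3(a_5-a_2a_3).
\end{aligned}\label{r5}
\end{equation}

\begin{theorem}\label{T3}
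For $d=5$ every nonconstant meromorphic solution has $N_\ve\le1$ for all $\ve$. If all four types occur and $(\sigma,c)\ne(0,0)$, then $\sigma\ne0$, $f=24w^5+f_1w$, and $w(z+\delta)=iw(z)$ for some $\delta$.
\end{theorem}

\begin{proof}
We may assume $(\sigma,c)\ne(0,0)$. Let $T$ be the number of types that occur.

\emph{The case $T\le3$.} Let $r_m$ be the rank of the functionals $\kappa_l^\ve$, $l<N_\ve$, on homogeneous polynomials of weight $m$. For each $m\le6$ choose a subspace of dimension $r_m$ on which they have no common nonzero root. By Lemma \ref{L1}, the sum of these subspaces maps injectively to the space of principal parts. Hence
\begin{equation}
r_1+\dots+r_6\le6T . \label{rank}
\end{equation}
The functionals $\kappa_0^\ve$ alone have rank $\min(m,T)$, by the Vandermonde determinant. They contribute $6T-T(T-1)/2$ to the left side.

Suppose that some $N_\ve\ge2$. By \eqref{QE}, the polynomials $Q$, $wQ$, $w^2Q$ raise each of $r_4,r_5,r_6$ by one. So $T=3$, and no further increase is allowed. If two types had $N_\ve\ge2$, then $D_0Q$ and $wQ$, with $\kappa_1^\ve=84\ve^2$ and $42\ve^3$, would raise $r_5$ by two. If some $N_\ve\ge3$, then $D_0^2Q$ and $E$ would raise $r_6$ by two. So the nonzero numbers $N_\ve$ are $2,1,1$.

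The residues of $w$ then have nonzero sum, so $w$ is not elliptic. Let $z_1$ and $z_1+\delta$ be the two poles of equal type. The nonzero function $w(z+\delta)-w(z)$ has at most six poles, all simple. It has a zero of order five at $z_1$ and zeros of total order at least two at the ends. This is a contradiction.

\emph{The case $T=4$.} Now \eqref{c5} holds for all four $\ve$, so the coefficient of each power of $\ve$ in it vanishes. If $s=0$, the constant term gives $c=0$. Hence $s\ne0$, and the other coefficients give
\begin{equation}
G(2C+3sA+39s^3)=0,\qquad B(6C+9sA+17s^3)=0,\qquad M=0. \label{c4}
\end{equation}
The two brackets cannot both vanish, so $BG=0$. Put $n_j=\sum_\ve N_\ve\ve^j$, so that $n_3=\bar n_1$. We first show that $n_1=0$.

Suppose that $G=0$. Then $f$ is odd, and $W$ depends only on $\ve^2$ and $a$. There are thirteen odd monomials of weight at most six:
\[
w,\ w',\ w'',\ w^3,\ w''',\ w^2w',\ w^5,\ w^2w'',\ ww'^2,\ w^4w',\ w^2w''',\ ww'w'',\ w'^3 .
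\]
Their principal parts lie in a space of dimension twelve, so some nontrivial combination is constant. Its top part is a multiple of $wQ$ or a combination of $wD_0Q$ and $w'Q$. By \eqref{QE}, $\kappa_1^\ve\ne0$ unless the top part is a multiple of $wD_0Q+2w'Q=D_0(w^2Q)/w$. In that case $\kappa_2^\ve\neq0$, because $w^2Q=42a+\frac{294}5a^2z^6+\dots$ on $W^0$. By Lemma \ref{L1}, the types $\ve$ and $-\ve$ together carry at most two values of $a$. If opposite types share no value, then all $N_\ve=1$. Otherwise $w$ is antiperiodic and $N_\ve=N_{-\ve}$ for all $\ve$. In both cases $n_1=0$.

Suppose that $B=0$, $G\ne0$ and $n_1\ne0$. By \eqref{a14} and \eqref{a5}, every element of the ten-dimensional space $\mathcal V\oplus\C w^3$ has principal part $\ve^2P_1+\ve^3P_2$. Here $P_1,P_2$ are independent of $\ve$ and have orders at most six and three. So some nonzero element is constant on $w$. Its top part has $\kappa_0^\ve=0$ for all $\ve$, and therefore lies in $\mathcal V$. Lemmas \ref{L1} and \ref{L2} give $N_\ve\in\{1,2\}$.

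We now apply \eqref{res} and \eqref{r5}. For $w'^2$ we get $Cn_2+Gn_3=0$, so $n_2\ne0$. As $n_1n_2\ne0$, exactly three of the $N_\ve$ are equal. By \eqref{sym} we may take the remaining type to be $1$. Then $n_1=n_2=n_3=\pm1$ and $G=-C$. For $w'^3$, using \eqref{c5}, we get
\[
(c+240sA)\,C\,(n_3-n_0)=0 .
\]
Thus $c=-240sA$ and $a_5=Aa_3$. From \eqref{par}, \eqref{c4} and \eqref{a5} we find
\[
A=\tfrac{35}9s^2,\qquad C=-\tfrac{76}3s^3,\qquad 5H=s^4-10A^2-6AC/s .
\]
Hence $5H+A^2+4sC=\frac{1064}3s^4=-14sC$. Finally, for $ww'^2$ we get
\[
0=(5H+A^2+4sC)n_3-6sGn_0=sC(6n_0-14n_3).
\]
This gives $n_0=\pm7/3$, which is not an integer.

So $n_1=n_3=0$, and \eqref{res} holds for all $F$. Applied in turn to $w^2$, $w'^2$ and $ww'^2$, it gives $n_2=0$, $B=0$ and $G=0$. Thus $f=24w^5+f_1w$, and $W$ does not depend on $\ve$. The first six monomials of $\mathcal V$ now have principal parts in a space of dimension five. So some combination with top part $Q$ or $D_0Q$ is constant. By Lemma \ref{L1}, the vanishing of its coefficient of $z^2$, respectively $z$, is a nontrivial linear equation for $a$. This equation is the same for all types. Hence all poles have the same $a$, which proves both assertions.
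\end{proof}

\begin{theorem}\label{T4}
For $d=5$ the nonconstant meromorphic solutions of \eqref{ode} are, up to \eqref{sym}, exactly the following, where $\sigma=20s$.
\begin{itemize}
\item[(Q1)] $w=\varphi+s$, where $s,K,b,c$ are arbitrary and
\[
f(w)=(\varphi^2-K)\bigl(24\varphi^3+6\sigma\varphi^2+(2b-16K)\varphi+c-2\sigma K\bigr).
\]
\item[(Q2)] $w$ is a nonconstant solution of $w'^2=R(w):=w^4+2ew^2+2lw+g$, where $\sigma=c=0$ and
\[
f(w)=12wR(w)+(6w^2+2e+b)(2w^3+2ew+l).
\]
\item[(Q3)] $w=\varphi+\dfrac{s\varphi+iK}{\varphi-is}$, where $b=20K+120s^2$, $c=160sK+240s^3$ and
\[
f(w)=24(w^2-2iK)\bigl[w^3-i(3K+5s^2)w+5(1-i)s(K+s^2)\bigr].
\]
\item[(Q4)] $w=\psi-\dfrac{s\psi'}{\psi^2+s^2}$, where $s\neq0$, $g=2es^2-s^4$,
\begin{gather*}
b=120s^2-20e,\qquad c=120s^3-40se,\\
f(w)=24w^5+(348s^4-216s^2e-36e^2)w .
\end{gather*}
\item[(Q5)] $w=U+h$ with $U=X+\rho/X$ and $\rho\ne0$, where $X$ is nonconstant,
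\begin{gather*}
X'^2=X^4+4hX^3+2eX^2-4h\rho X-\rho^2,\\
\sigma=c=0,\qquad b=-20e,\qquad he=0,\\
f(w)=24U^5+120hU^4+120(h^2-\rho)U^3-540h\rho U^2\\
\qquad\qquad+(108\rho^2-432h^2\rho-36e^2)U+336h\rho^2 .
\end{gather*}
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{T3}, $w$ has between one and four poles in $\C/\Lambda$, all of different types. If their residues have nonzero sum, then $w$ is not elliptic and
\[
w=h+\sum_\ve\ve\,\varphi(z-z_\ve).
\]
For sufficiency we use the following remark. If a function on $\Gamma$ is finite at the ends and its expansions at all poles satisfy \eqref{laur} and \eqref{a14}, then $Lw-f(w)$ has no poles and is constant.

\emph{One pole.} Here $w=\varphi+s$, and computing $L\varphi$ gives (Q1).

\emph{Two poles of types $1,-1$.} The function $w$ is even about the midpoint of its poles. The odd part of \eqref{ode} is $\sigma w'''+cw'=0$, so $\sigma=c=0$. The even function $w'^2$ is a monic quartic in $w$. It has no cubic term because $a_1=0$. Computing $Lw$ gives (Q2).

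\emph{Two poles of types $1,i$.} Write $w=h+\varphi(z)+i\varphi(z+v)$. The two series $W$ are
\[
h+\varphi(z)+i\varphi(v+z),\qquad -ih+\varphi(z)+i\varphi(v-z).
\]
The condition $a_1=s$ gives $h=0$ and $s=i\varphi(v)$. Put $m=\varphi'(v)=K+s^2$. Then, with the upper sign for type $1$,
\[
a_2=\frac K3\pm im,\qquad a_3=-sm,\qquad a_4=-\frac{K^2}{45}\mp im\Bigl(s^2+\frac K3\Bigr).
\]
The six equations \eqref{a14} for these coefficients are consistent. Their unique solution is
\[
A=\frac K3,\quad B=im,\quad C=0,\quad G=(i-1)sm,\quad H=-\frac{K^2}{45}-2s^2m .
\]
Formulas \eqref{par} give $b,c,f_3,f_2,f_1$. The constant $Lw-f(w)$ is zero exactly when $f$ vanishes at an end, where $w^2=2iK$. This fixes $f_0$. The addition formula for $\coth$ gives the form (Q3). For $K=-s^2$ that formula reduces to a member of (Q1).

\emph{Three poles.} We may take the types $1,i,-i$, at points $z_0,z_1,z_2$. Put $x=\varphi(z_0-z_1)$, $y=\varphi(z_0-z_2)$ and $t=\varphi(z_1-z_2)$. Then $x\ne y$ and $t(x-y)=xy-K$. The condition $a_1=s$ reads
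\[
h+ix-iy=-ih+ix-t=ih-iy+t=s .
\]
It gives $2t=i(x+y)-(x-y)$. By \eqref{a14}, $a_2$ is the same at $z_1$ and $z_2$. This means $x^2+y^2=2K$, and so $2t=-(x-y)$. Hence $y=-x$ and $x^2=K$. But $\varphi'$ has no zeros in $\C$, so this case does not occur.

\emph{Four poles, $(\sigma,c)\ne(0,0)$.} By Theorem \ref{T3}, $w(z+2\delta)=-w(z)$. Hence $w=\psi(z)+i\psi(z+v)$ with $v=-\delta$. The series $W$ is $\psi(z)+i\psi(v+z)$ for the types $\pm1$ and $\psi(z)+i\psi(v-z)$ for the types $\pm i$. Thus $s=i\psi(v)$, and $B=0$ gives $\psi'(v)=0$. It follows that $g=2es^2-s^4$. The addition formula
\[
\psi(z+v)=\frac{\psi(z)\psi'(v)-\psi(v)\psi'(z)}{\psi(z)^2-\psi(v)^2}
\]
gives the stated form of $w$. Since $\psi(v+z)=\psi(v-z)$, the four series coincide, with
\[
A=-\frac e3,\qquad C=s(e-s^2),\qquad H=\frac{7e^2-9g}{90},\qquad B=G=0 .
\]
Now \eqref{par} gives (Q4).

Conversely, if $\psi$ is elliptic, a point $v$ with $i\psi(v)=s$ and $\psi'(v)=0$ exists. Then $Lw-f(w)$ is constant and antiperiodic, hence zero. The Laurent coefficients of $w$ at $0$ are polynomials in $s,e$, so the identity extends to the degenerate cases.

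\emph{Four poles, $\sigma=c=0$.} The solution $w(-z)$ has the same energy as $w$ and has a pole of type $1$. So it is a translate of $w$, and we may assume that $w$ is even. The quotient of $\Gamma$ by $z\to-z$ is a sphere. Choose a coordinate $X$ on it which has residues $\pm1$ at the poles of types $\pm1$ and vanishes at the other two poles. Then $w=X+h+\rho/X$ with $\rho\neq0$, and $X'^2$ is a monic quartic in $X$. The residues $\pm i$ make its constant term $-\rho^2$. The conditions $a_1=0$ at $X=\infty$ and $X=0$ make its cubic and linear coefficients $4h$ and $-4h\rho$.

Put $Y=\rho/X$ and $\partial=X\,d/dX$. On functions of $X$,
\[
\frac{d^2}{dz^2}=2e\,\partial^2+D_1,\qquad D_1=(X-Y)(U+4h)\,\partial^2+(U^2+2hU-2\rho)\,\partial .
\]
The operator $D_1$ reverses parity under $X\leftrightarrow Y$. Also $\partial^2U=U$ and $D_1U=2(X^3-Y^3)+6h(X^2-Y^2)$. So the odd part of $LU$ is
\[
(2e\partial^2+2e+b)D_1U=2(20e+b)(X^3-Y^3)+6h(10e+b)(X^2-Y^2).
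\]
The function $LU$ is a polynomial in $U$ exactly when this vanishes, that is, when $b=-20e$ and $he=0$. Then $LU=D_1^2U-36e^2U$, where
\begin{align*}
D_1^2U={}&(U^2-4\rho)(U+4h)(18U^2+24hU-18\rho)\\
&+(U^2+2hU-2\rho)(6U^3+12hU^2-18\rho U-24h\rho).
\end{align*}
Expanding this gives (Q5).
\end{proof}

\section{Real bounded traveling waves}

Division of $w$ by $1+i$ changes the leading term $24w^5$ into $-96u^5$. This is the sign for which the nonlinearity limits the growth of $u$. The families (Q3) and (Q4) then give smooth real waves.

\begin{theorem}\label{T5}
Let $b=2$, let $\sigma$ be real with $\sigma^2<8$, and put $s=\sigma/20$.

(i) Let $K=(20-3\sigma^2)/200$ and
\[
f(u)=-48(u^2-K)\bigl[2u^3-(3K+5s^2)u-5s(K+s^2)\bigr].
\]
Then \eqref{pde} has a real bounded wave of speed $c=\sigma(80-9\sigma^2)/100$. It is a front, a rational pulse or a periodic wave:
\begin{align*}
u&=k\,\frac{\sinh2kz-\sin\theta}{\cosh2kz+\cos\theta},&&k=\sqrt K,\ \ \cot\theta=\frac sk&&\bigl(\sigma^2<\tfrac{20}3\bigr),\\
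u&=\frac{2s(1+2sz)}{1+4s^2z^2}&& &&\bigl(\sigma^2=\tfrac{20}3\bigr),\\
u&=q\,\frac{\sinh\eta-\sin2qz}{\cosh\eta+\cos2qz},&&q=\sqrt{-K},\ \ \tanh\eta=\frac qs&&\bigl(\sigma^2>\tfrac{20}3\bigr).
\end{align*}

(ii) Let $\sigma\ne0$ and
\[
f(u)=\alpha u-96u^5,\qquad \alpha=-\frac{561\sigma^4-6480\sigma^2+14400}{40000}.
\]
Then \eqref{pde} has a nonconstant real bounded wave of speed $c=\sigma(40-3\sigma^2)/200$. It is elliptic and periodic in real $z$, except for $\sigma^2=80/11$, when it is a pulse.
\end{theorem}

\begin{proof}
(i) After a translation, (Q3) gives
\[
u=\frac{\varphi(z-v/2)+i\varphi(z+v/2)}{1+i}=k\,\frac{\sinh2kz-i\sinh kv}{\cosh2kz-\cosh kv},\qquad s=i\varphi(v).
\]
The condition $b=2$ determines $K$ and $c$. Taking $kv=i(\theta-\pi)$ gives the first formula. The second comes from $\varphi=1/z$ and $v=i/s$. The third follows from the first with $k=iq$ and $\theta=i\eta$. Here $\eta$ is real and nonzero because $s^2-q^2=(8-\sigma^2)/80>0$. No denominator vanishes for real $z$.

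(ii) In (Q4) take $e=6s^2-1/10$. This gives $b=2$ and the stated $\alpha$ and $c$. The condition $\sigma^2<8$ means $e<s^2$. For real $y$, the real function $\chi(y)=i\psi(iy)$ satisfies
\[
\chi'^2=(\chi^2-s^2)(\chi^2-2e+s^2).
\]
It decreases from $+\infty$ to the largest root $|s|$, which is simple and is reached at some $y_0>0$. Its next pole is at $2y_0$. So we may take $v=iy_0\,\mathrm{sign}\,s$. For real $z$,
\[
u=\frac{\psi(z-v/2)+i\psi(z+v/2)}{1+i}=\mathrm{Re}\,\psi(z+v/2)-\mathrm{Im}\,\psi(z+v/2).
\]
The poles of $\psi$ form a group which is invariant under conjugation and meets the imaginary axis in $2iy_0\mathbb Z$. Their imaginary parts thus lie in $y_0\mathbb Z$, and $u$ has no real poles.

We have $e^2-g=(e-s^2)^2\ne0$. So $\psi$ is elliptic with a real period unless $g=0$, that is, unless $\sigma^2=80/11$. In that case $\psi=s/\sinh sz$, and $u\to0$ as $z\to\pm\infty$.
\end{proof}

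\section{Conclusion}

We have determined all meromorphic traveling waves of \eqref{pde} for every polynomial nonlinearity of degree at least three. The nonconstant ones are the eight families of Theorems \ref{T2} and \ref{T4}. No periodicity, growth condition, first integral or bound on the number of poles was assumed. For cubic and quintic nonlinearities, Theorem \ref{T1} shows that no algebraic ansatz based on an autonomous algebraic equation of first or second order can add to the list. The quintic equation has explicit real fronts, pulses and periodic waves for $\sigma^2<8$. Their stability, and the case of a quadratic nonlinearity, are not treated here.

\end{document}
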